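\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Rigidity of periodic points on affine surfaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

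\begin{abstract}
We give an elementary proof of a theorem of Abboud: over any field, two loxodromic automorphisms of a normal affine
surface have the same periodic points exactly when their common periodic points are Zariski dense. The proof applies
the product formula to an interpolation determinant. It needs no canonical heights, no equidistribution theorem and no
classification of the dynamics at infinity.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Loxodromic automorphisms}
Let $S_F$ be a normal affine surface over a field $F$ and let $f\in\Aut(S_F)$. Choose a projective surface containing
$S_F$ as a dense open subset, and an ample divisor $H$ on it. The growth rate
\[
  \lambda_1(f)=\lim_{n\to\infty}\big((f^n)^*H\cdot H\big)^{1/n}
\]
is independent of these choices. It is the \emph{dynamical degree} of $f$, and $f$ is \emph{loxodromic} when
$\lambda_1(f)>1$. We denote by $\Per(f)\subset S_F(\overline F)$ the set of periodic points of $f$.

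\subsection{Rigidity of periodic points}
Our purpose is a short proof of the following theorem.

\begin{bigthm}[Abboud, Theorem A of \cite{Abb24}]\label{thm:A}
Let $f$ and $g$ be loxodromic automorphisms of a normal affine surface over an arbitrary field. The following are
equivalent.
\begin{enumerate}
  \item The set $\Per(f)\cap\Per(g)$ is Zariski dense.
  \item The sets $\Per(f)$ and $\Per(g)$ are equal.
\end{enumerate}
\end{bigthm}

The analogous statement for preperiodic points is due to Baker and DeMarco \cite{BD} on the complex projective line, and
to Yuan and Zhang \cite{YZ17} and Carney \cite{Car} for polarised endomorphisms. Dujardin and Favre \cite{DuF} treated
H\'enon maps over number fields, where they even obtain a common iterate.

We know of no proof of Theorem \ref{thm:A} other than Abboud's. It starts from the valuative classification of the
dynamics at infinity \cite{Abb23} and builds invariant adelic divisors. The equidistribution theorem of \cite{YZ},
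applied with Moriwaki heights, then identifies the equilibrium measures of $f$ and $g$. Finally, pluripotential theory
on Berkovich spaces recovers the points with bounded orbit as the polynomial hull of the support of these measures.

\subsection{A maximum principle}
We prove a statement about polynomial hulls directly, without any equilibrium measure. It concerns a single
automorphism. Places and the fields $\C_w$ are defined in \S\ref{sec:places}. For a number field, or in positive
characteristic, ``almost every'' means ``every''.

\begin{bigthm}\label{thm:B}
Let $K$ be an infinite finitely generated field. Let $S$ be a normal affine surface over $\Kb$ and $f$ a loxodromic
automorphism of $S$, both defined over $K$. Let $\Sigma\subset\Per(f)$ be Zariski dense and invariant under
$\Aut(\Kb/K)$. For almost every place $v$, every extension $w$ of $v$ to $\Kb$, and every smooth point $x\in S(\C_w)$
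whose orbit $(f^j(x))_{j\in\Z}$ is bounded,
\[
  |P(x)|_w\le\sup_{\Sigma}|P|_w\qquad\text{for all }P\in\OO(S).
\]
\end{bigthm}

Take $\Sigma=\Per(f)\cap\Per(g)$, take $x\in\Per(f)$, and let $P$ run through the coordinates of the iterates of $g$.
The $g$-orbit of $x$ then has bounded height, so it is finite. This is the main implication of Theorem~\ref{thm:A}.

Theorem \ref{thm:B} comes from a count. Every polynomial of degree roughly $D=\lambda_1(f)^n$ is a polynomial of degree
$O(n)$ in the coordinates of $f^{-n},\dots,f^n$, and these coordinates are uniformly bounded on $\Per(f)$. This gives a
nonzero interpolation determinant on $\Sigma$, with about $D^2$ rows, whose logarithm is at most about $D^{2}$ at each
place. If the inequality fails at $w$, then nearly $D^{2}$ rows can be made exponentially small in $D$, and the
logarithm at $w$ drops to about $-D^{3}$. The product formula rules this out.

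Several ingredients are borrowed. The closest precedent for the method is the work of Baker \cite{Bak} and Looper
\cite{Loo} on polarised endomorphisms, which bounds determinants in bases made of products of coordinates of iterates.
Yap \cite{Yap} uses such bases for quantitative equidistribution. Proposition~\ref{prop:polynomials} and
Lemma~\ref{lem:determinant}(1) adapt their construction, while Lemma~\ref{lem:determinant}(2) is the step that replaces
equidistribution. The use of polynomial hulls in this problem comes from \cite{DuF,Abb24}. Other debts are recorded
where they occur. We do not reprove the results of \cite{Abb24} on equidistribution or on common iterates.

\subsection{Plan of the paper}
Sections \ref{sec:terminology} and \ref{sec:places} collect standard facts on surfaces and absolute values.
Section~\ref{sec:dynamics} estimates the poles of $f^{\pm n}$, and Section~\ref{sec:polynomials} turns this estimate into
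polynomial identities. The two theorems are proved in Section~\ref{sec:hull}. No result of \cite{Abb23,Abb24} is used,
and the algebraic torus needs no separate treatment.

\section{Terminology}\label{sec:terminology}

\subsection{The base field}\label{subsec:base}
It is enough to prove Theorem \ref{thm:A} over $k=\overline F$. Indeed, $f$ and $g$ lift to the normalisation of
$(S_F\times_Fk)_{\mathrm{red}}$. The normalisation map is finite and surjective, so a point is periodic if and only if
its image is. After passing to iterates, $f$ and $g$ preserve each component. The group $\Aut(k/F)$ commutes with them
and permutes the components transitively, so conditions (1) and (2) can be tested on any one component. The dynamical
degrees there are those on $S_F$, because intersection numbers are only multiplied by a constant.

From now on $S$ is a normal affine surface over an algebraically closed field $k$, and $f\in\Aut(S)$ is loxodromic. For
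subspaces $V,V'\subset\OO(S)$, the span of the products is written $VV'$. The powers $V^\ell$ are defined accordingly,
with $V^0=k$. They increase with $\ell$ if $1\in V$.

\subsection{Completions}
By a \emph{completion} we mean a projective surface $X$ containing $S$ as a dense open subset, such that $X$ is smooth
along $\partial X=X\setminus S$ and $\partial X$ is a union of smooth curves. We call these the \emph{boundary curves}.
Completions exist by resolution of singularities \cite{Lip}, and blowing up a boundary point gives another one. The
boundary is the support of an effective ample divisor \cite{Goo}, so it is connected \cite[III.7.9]{Har}.

We write $\Ind(f)\subset\partial X$ for the finite set where $f\colon X\dashrightarrow X$ is not regular. A
\emph{resolution} of $f$ is a completion $Y$ with morphisms $\pi,\sigma\colon Y\to X$ extending $\mathrm{id}_S$ and $f$
respectively. One is obtained by blowing up boundary points. For divisors $D,D'$ supported on $\partial X$ we have
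$f^*D=\pi_*\sigma^*D$, and therefore
\begin{equation}\label{eq:adjoint}
  f^*D\cdot D'=\sigma^*D\cdot\pi^*D'=D\cdot(f^{-1})^*D'.
\end{equation}

We use three facts from \cite[Chapter V]{Har}. The singular points of $S$ do not affect them, since they can be resolved
without touching the boundary.
\begin{itemize}
  \item If $\pi^{-1}$ is not regular at $p$, then $\pi$ factors through the blow-up of $p$. The same holds for $\sigma$.
  \item A nonzero $\pi$-exceptional divisor has negative self-intersection.
  \item (Hodge index theorem.) If $D^2>0$, $D\cdot D'=0$ and $D'^2\ge0$, then $D'$ is numerically trivial.
\end{itemize}

\section{Places of a finitely generated field}\label{sec:places}

\subsection{The product formula}
We use an explicit case of the construction of Moriwaki \cite{Mor}, see also \cite{CM}. An infinite finitely generated
field $K$ is a finite extension of the fraction field $K_0$ of a polynomial ring $\Lambda=\Z[t_1,\dots,t_d]$ with
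$d\ge0$, or $\Lambda=\mathbf F_p[t_1,\dots,t_d]$ with $d\ge1$. We fix $\Lambda$ and define a probability space $T$ of
absolute values of $K_0$.
\begin{itemize}
  \item In characteristic $p$, it has one element, given on $\Lambda$ by $|\alpha|=2^{\deg\alpha}$.
  \item In characteristic $0$, it consists of the points $v$ of the torus $\{|t_1|=\dots=|t_d|=2\}\subset\C^d$ with
    algebraically independent coordinates. They have full Haar measure, and we set $|\alpha|_v=|\alpha(v)|$.
\end{itemize}

Put $\mm(\alpha)=\int_T\log|\alpha|_v\,dv$. On $\Lambda\setminus\{0\}$, this function vanishes on units, is positive
elsewhere, and has finite sublevel sets. This is clear in characteristic $p$. In characteristic $0$, let $n_i$ be the
degree of $\alpha$ in $t_i$. Jensen's formula and induction on $d$ give $\mm(\alpha)\ge n_i\log2$. Mahler's inequality
\cite{Mah}, applied to $\alpha(2t)$, bounds every coefficient of $\alpha$ by $2^{n_1+\dots+n_d}e^{\mm(\alpha)}$. The
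assertions follow.

For each irreducible $\varpi\in\Lambda$, up to units, add to $T$ the absolute value
$|\alpha|_\varpi=e^{-\mm(\varpi)\ord_\varpi(\alpha)}$ with mass $1$. The result is the measure space $\Omega$ of
\emph{places}. Unique factorisation gives the product formula
\begin{equation}\label{eq:product}
  \int_\Omega\log|\alpha|_v\,dv=0\qquad(\alpha\in K_0^\times).
\end{equation}
We write $w\mid v$ if $w$ is an extension of $v$ to $\Kb$, and $\C_w$ for the completion of $\Kb$ at $w$. Let
$\varepsilon$ be the indicator function of $T$. It is integrable on $\Omega$, and
$|\alpha_1+\dots+\alpha_n|_w\le n^{\varepsilon(v)}\max_i|\alpha_i|_w$.

\subsection{The Northcott property}
\begin{dfn}
A set $\mathcal B\subset\Kb$ is \emph{$\Omega$-bounded} if there is an integrable function
$\beta\colon\Omega\to[0,\infty)$ such that $\log|\alpha|_w\le\beta(v)$ for all $\alpha\in\mathcal B$, all $v\in\Omega$
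and all $w\mid v$.
\end{dfn}

\begin{lemma}\label{lem:northcott}
Finite subsets of $\Kb$ are $\Omega$-bounded. Conversely, an $\Omega$-bounded subset of a finite extension of $K_0$ is
finite.
\end{lemma}
\begin{proof}
If $\alpha^n=\sum_{i<n}c_i\alpha^i$ with $c_i\in K_0$, then
$\log|\alpha|_w\le\varepsilon(v)\log n+\sum_i\log^+|c_i|_v$. This proves the first assertion.

For the second, the conjugates over $K_0$ of the elements of the set satisfy the same bound. So the coefficients of
their minimal polynomials form an $\Omega$-bounded set, and it suffices to treat subsets of $K_0$. For coprime nonzero
$\alpha_1,\alpha_2\in\Lambda$ we have
\[
  \int_\Omega\log^+|\alpha_1/\alpha_2|_v\,dv=\mm(\alpha_2)+\int_T\log^+|\alpha_1/\alpha_2|_v\,dv
  \ge\max\big(\mm(\alpha_1),\mm(\alpha_2)\big).
\]
A bound on the left side leaves finitely many pairs $(\alpha_1,\alpha_2)$.
\end{proof}

\section{Dynamics at infinity}\label{sec:dynamics}

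The following proposition is all the geometry we need. A much finer description is given in \cite{Abb23}.

\begin{prop}\label{prop:poles}
After replacing $f$ by an iterate, there are a completion $X$, a very ample effective divisor $H$ with support
$\partial X$, and integers $b\ge a\ge2$ with $a^3>b^2$, such that
\begin{enumerate}
  \item at each point of $X$, at least one of $f$ and $f^{-1}$ is regular;
  \item $a^{|j|}H\le(f^j)^*H\le b^{|j|}H$ for all $j\in\Z$.
\end{enumerate}
\end{prop}

\subsection{Algebraic stability}
The first step is the theorem of Diller and Favre \cite[Theorem 0.1]{DiF}. We include a proof, in the manner of Birkett
\cite{Bir}, to show that it leaves $S$ untouched and works over any $k$.

\begin{lemma}\label{lem:stable}
There is a completion $X$ such that, for every $p\in X$, either the forward orbit of $p$ never meets $\Ind(f)$ or its
backward orbit never meets $\Ind(f^{-1})$.
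\end{lemma}
\begin{proof}
Choose $X$ and a resolution $\pi,\sigma\colon Y\to X$ so as to minimise the number of boundary curves of $Y$ minus that
of $X$. This number is nonnegative. If the conclusion fails, there are $p_0,\dots,p_m\in\partial X$ and
$y_0,\dots,y_{m-1}\in\partial Y$, with $m\ge0$, such that
\[
  p_0\in\Ind(f^{-1}),\qquad p_m\in\Ind(f),\qquad \pi(y_i)=p_i,\qquad\sigma(y_i)=p_{i+1}.
\]
Deleting loops, we may assume that the $p_i$ are distinct. Let $X'$ be the blow-up of the $m+1$ points $p_i$, and $Y'$
the blow-up of the $m$ points $y_i$. Each of the two morphisms $Y'\to X$ has an inverse which is regular at none of the
$p_i$. Both therefore factor through $X'$, and $(X',Y')$ contradicts minimality.
\end{proof}

Fix such an $X$, and a very ample effective divisor $H$ with support $\partial X$. The conclusion of the lemma passes to
the iterates of $f$, and gives Proposition~\ref{prop:poles}(1).

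For a boundary curve $C$, let $f^n(C)$ be the closure of the image of its generic point. It is a boundary curve or a
boundary point. If $D$ is effective and supported on $\partial X$, then
\begin{equation}\label{eq:support}
  C\subset\Supp (f^n)^*D\iff f^n(C)\subset\Supp D.
\end{equation}
If $f(C)$ is a point, this point lies in $\Ind(f^{-1})$, so its forward orbit avoids $\Ind(f)$. Thus the forward orbit
of the generic point of any boundary curve avoids $\Ind(f)$, and likewise for $f^{-1}$. It follows that
\[
  (f^{\pm n})^*=M_\pm^n\qquad(n\ge0),
\]
where $M_\pm$ is the matrix of $(f^{\pm1})^*$ on real divisors supported on $\partial X$, in the basis of boundary
curves. Its entries are nonnegative integers.

It also follows that a boundary curve which is not periodic is contracted by $f^{n}$ and $f^{-n}$ for all large $n$.
Passing to an iterate, we assume that each boundary curve $C$ is either \emph{fixed}, meaning $f(C)=C$, or
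\emph{contracted} to a point by both $f$ and $f^{-1}$.

\subsection{Invariant divisors}
Put $\lambda=\lambda_1(f)>1$ and $d_n=M_+^nH\cdot H=M_-^nH\cdot H$. The number $d_n$ is a linear combination of the
entries of $M_\pm^n$ with fixed positive weights. So $\lambda$ is the spectral radius of both matrices, and
$\inf_n d_n/\lambda^n>0$. In particular $\sum_n d_nt^n\to\infty$ as $t\uparrow1/\lambda$. By compactness, both limits
\[
  \Pi_\pm=\lim\frac{\sum_{n\ge0}t^nM_\pm^n}{\sum_{n\ge0}t^nd_n}
\]
exist along some sequence $t\uparrow1/\lambda$. These matrices are nonnegative, satisfy $M_\pm\Pi_\pm=\lambda\Pi_\pm$,
and are adjoint to each other by \eqref{eq:adjoint}. Hence the effective divisors $\theta^\pm=\Pi_\pm H$ satisfy
\[
  (f^{\pm1})^*\theta^\pm=\lambda\theta^\pm,\qquad\theta^\pm\cdot H=1,\qquad
  E\cdot\theta^\mp=\Pi_\pm E\cdot H\ge0
\]
for every boundary curve $E$. In particular $(\theta^\pm)^2\ge0$.

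Let $B^\pm=\Supp\theta^\pm$. Pulling back does not change the coefficient of a fixed curve, and $\lambda\ne1$, so
$B^\pm$ contains no fixed curve. By \eqref{eq:support}, for every boundary curve $C$ and all $n\ge0$,
\begin{equation}\label{eq:B}
  C\subset B^+\iff f^n(C)\subset B^+.
\end{equation}

\begin{lemma}\label{lem:neighbour}
A boundary curve $E$ with $E\cdot\theta^\mp>0$ is contained in $B^\pm$.
\end{lemma}
\begin{proof}
By symmetry assume $E\cdot\theta^->0$, so that $\Pi_+E\ne0$. Choose a curve $C\subset\Supp\Pi_+E$. Since $E\le H$, we
have $C\subset B^+$. Hence, for $n\ge1$, $q_n=f^n(C)$ is a point of $B^+$ at which $f$ is regular. If $C'\subset B^+$ is
a curve through $q_n$, then $q_{n+1}=f(C')$. So the sequence $(q_n)$ takes finitely many values.

The denominator defining $\Pi_+$ tends to infinity, so $C\subset\Supp M_+^nE$ for infinitely many $n$. For these $n$ we
have $q_n\in E$. Thus some $q=q_n\in E\cap B^+$ satisfies $f^m(q)=q$ with $m\ge1$.

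Suppose that $E$ is fixed. Then $E\not\subset B^+$, and $\theta^+|_E$ has positive multiplicity at $q$. The automorphism
$f^m|_E$ fixes $q$, so it preserves this multiplicity. But $f^m$ is regular at $q$ and
$(f^m)^*\theta^+=\lambda^m\theta^+$, a contradiction. Therefore $E$ is contracted, to the point $f(q)\in B^+$, and
\eqref{eq:B} gives $E\subset B^+$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:poles}}
If a boundary curve met $B^+\cup B^-$ without being contained in it, it would intersect $\theta^+$ or $\theta^-$
positively, against Lemma~\ref{lem:neighbour}. As $\partial X$ is connected, $B^+\cup B^-=\partial X$. Hence every
boundary curve is contracted.

Let $D\neq0$ be effective and supported on $\partial X$. On a resolution of $f$, write $\sigma^*D=\pi^*f^*D+G$ with $G$
exceptional for $\pi$. The strict transform $\widetilde H$ of $H$ under $\sigma$ is $\pi$-exceptional, because $f^{-1}$
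contracts every boundary curve. So $G\cdot\widetilde H=D\cdot H>0$, and $G\ne0$. Therefore
\begin{equation}\label{eq:increase}
  (f^*D)^2=D^2-G^2>D^2 .
\end{equation}

Suppose that $B^+\ne\partial X$, and let $D$ be the sum of the boundary curves not contained in $B^+$. By \eqref{eq:B}
and \eqref{eq:support}, $D_n=M_+^nD$ is nonzero for all $n$. By \eqref{eq:increase}, the integers $D_n^2$ increase
strictly, so $D_n^2>0$ for large $n$. Lemma~\ref{lem:neighbour} gives $D_n\cdot\theta^-=\lambda^nD\cdot\theta^-=0$. Since
$(\theta^-)^2\ge0$ and $\theta^-\cdot H=1$, this contradicts the Hodge index theorem.

Thus $B^+=\partial X$, and likewise $B^-=\partial X$. Each of $\theta^\pm$ lies between two positive multiples of $H$, so
there is $c_0\ge1$ with
\[
  c_0^{-1}\lambda^nH\le M_\pm^nH\le c_0\lambda^nH\qquad(n\ge0).
\]
For large $n$, the integers $a=\lfloor\lambda^n/c_0\rfloor$ and $b=\lceil c_0\lambda^n\rceil$ satisfy $a\ge2$ and
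$a^3>b^2$. Replace $f$ by $f^n$. Then $aH\le M_\pm H\le bH$, and (2) follows by iteration. \qed

\section{Polynomials in the iterates}\label{sec:polynomials}

\subsection{Lowering the degree}
Take $f,X,H,a,b$ as in Proposition~\ref{prop:poles}. Put $A_m=H^0(X,\OO_X(mH))\subset\OO(S)$ and $V=A_1$. A basis
$1,u_1,\dots,u_r$ of $V$ gives a closed embedding $u\colon S\to\A^r$, and $V^\ell$ is the space of polynomials of degree
at most $\ell$ in $u$. Set
\[
  V_n=\sum_{|j|\le n}(f^j)^*V.
\]
The first assertion below is an algebraic counterpart of Kawaguchi's height inequality for H\'enon maps \cite{Kaw}.

\begin{prop}\label{prop:polynomials}
There is an integer $c\ge1$ such that
\begin{enumerate}
  \item $V^\ell\subset V_1^{\lfloor\ell/a\rfloor+c}$ for all $\ell\ge0$;
  \item for all $n\ge1$, the space $W_n=V_n^{5cn}$ contains $V^{a^n}$, and $\dim W_n=O(n^2b^{2n})$.
\end{enumerate}
\end{prop}
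\begin{proof}
Let $\mathcal V$ be the coherent sheaf of rational functions on $X$ generated by $V_1$. Where $f^{\pm1}$ is regular,
$(f^{\pm1})^*V$ generates $\OO_X((f^{\pm1})^*H)$, because $H$ has no base point. So Proposition~\ref{prop:poles} gives
$\mathcal V\supset\OO_X(aH)$. Apply Serre vanishing to the kernel of the surjection $V_1\otimes\OO_X\to\mathcal V$. We
get $m_0$ such that
\[
  A_{m+a}\subset H^0(X,\mathcal V(mH))=V_1A_m\qquad(m\ge m_0).
\]
Hence $V^\ell\subset A_{m_0+a\lceil\ell/a\rceil}\subset V_1^{\lceil\ell/a\rceil}A_{m_0}$. Choosing $c$ with
$A_{m_0}\subset V^{c-1}$ proves (1).

The space $V_j^\ell$ is a sum of products $\prod_{|i|\le j}(f^i)^*V^{\ell_i}$ with $\sum_i\ell_i=\ell$. Applying (1) to
each factor gives
\[
  V_j^\ell\subset V_{j+1}^{\lfloor\ell/a\rfloor+(2j+1)c}.
\]
Since $a\ge2$, induction on $j$ yields $V^{a^n}\subset V_j^{a^{n-j}+4cj}$ for $0\le j\le n$. The case $j=n$ gives
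$V^{a^n}\subset W_n$. Finally $V_n\subset A_{b^n}$, so $W_n\subset A_{5cnb^n}$, and $\dim A_m=O(m^2)$.
\end{proof}

\subsection{First properties of periodic points}
Apply (1) with $\ell=2c+2$. We obtain polynomials $Q_1,\dots,Q_r$ of degree at most $2c+1$ such that, for all $j\in\Z$,
\begin{equation}\label{eq:monic}
  (u_i\circ f^j)^{2c+2}=Q_i(u\circ f^{j-1},\,u\circ f^j,\,u\circ f^{j+1}).
\end{equation}

\begin{cor}\label{cor:bounded}
Suppose that $S$, $f$, the $u_i$ and the $Q_i$ are defined over a finitely generated field $K\subset k$. Then
$\Per(f)\subset S(\Kb)$. If $K$ is infinite, the coordinates of the periodic points form an $\Omega$-bounded set.
\end{cor}
\begin{proof}
Let $y$ be periodic. By \eqref{eq:monic} and induction on the degree, the $K$-algebra generated by the finitely many
numbers $u_i(f^j(y))$ is spanned by the monomials with all exponents at most $2c+1$. So these numbers are algebraic over
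$K$.

Let $w\mid v$ and $\mu=\max_{i,j}|u_i(f^j(y))|_w$. The coefficients of the $Q_i$ are $\Omega$-bounded by
Lemma~\ref{lem:northcott}. If $\mu\ge1$, then \eqref{eq:monic} gives $\mu^{2c+2}\le e^{\beta(v)}\mu^{2c+1}$, where
$\beta\ge0$ is integrable and depends only on the $Q_i$. In all cases $\log\mu\le\beta(v)$.
\end{proof}

The next statement is a special case of a theorem of Xie \cite{Xie}. As in his proof, we use Fakhruddin's method
\cite{Fak} of lifting periodic points from finite fields.

\begin{cor}\label{cor:dense}
The set $\Per(f)$ is Zariski dense.
\end{cor}
\begin{proof}
Let $P\in\OO(S)$ be nonzero. Let $R\subset k$ be a finitely generated ring containing the coefficients of a system of
generators of the ideal of $S\subset\A^r$, and those of $f^{\pm1}$, $P$ and the $Q_i$. Then $f$ is an automorphism of the
$R$-scheme $\mathcal S=\Spec R[u_1,\dots,u_r]$. Let $Z_m\subset\mathcal S$ be the scheme of fixed points of $f^m$. It is
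finite over $R$, by \eqref{eq:monic} and the same induction on the degree as above.

Choose a closed point $\xi$ of $\mathcal S$ in the nonempty open set where $P\ne0$ and $\mathcal S$ is smooth over $R$.
Its residue field is finite, and $f$ permutes the finitely many points of $\mathcal S$ with values in that field. Hence
$\xi\in Z_m$ for some $m\ge1$. The scheme $Z_m$ is the preimage of the diagonal under $(\mathrm{id},f^m)$, so by
smoothness it is defined by two equations near $\xi$. An irreducible component of $Z_m$ through $\xi$ thus has dimension
at least $\dim\mathcal S-2=\dim R$. Being finite over $R$, it dominates $\Spec R$. Its generic point gives a point of
$S(k)$ which is fixed by $f^m$ and at which $P\ne0$.
\end{proof}

\section{Periodic points and polynomial hulls}\label{sec:hull}

\subsection{An interpolation determinant}
We work in the setting of Theorem \ref{thm:B}, with $k=\Kb$. Replacing $f$ by an iterate and $K$ by a finite extension,
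we may use the notation of \S\ref{sec:polynomials} and assume that Corollary~\ref{cor:bounded} applies to $K$.

For $n\ge1$, put $N=\dim W_n$. Choose a basis $h_1,\dots,h_N$ of $W_n$ consisting of monomials of degree at most $5cn$ in
the functions $u_i\circ f^j$ with $|j|\le n$. For $y=(y_1,\dots,y_N)\in\Sigma^N$ and $w\mid v$, define
\[
  \Delta_n(y)=\det\big(h_i(y_j)\big)_{1\le i,j\le N},\qquad
  \delta_n(w)=\frac1{nN}\sup_{y\in\Sigma^N}\log|\Delta_n(y)|_w .
\]

\begin{lemma}\label{lem:determinant}
The numbers $\delta_n(w)$ have the following properties.
\begin{enumerate}
  \item There is an integrable $\gamma\colon\Omega\to[0,\infty)$ with $\delta_n(w)\le\gamma(v)$ for all $n$, $v$ and
    $w\mid v$.
  \item Suppose that $|P(x)|_w>\sup_\Sigma|P|_w$ for some $P\in\OO(S)$ and some smooth point $x\in S(\C_w)$ with bounded
    orbit. Then $\delta_n(w)\to-\infty$.
\end{enumerate}
\end{lemma}
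\begin{proof}
By Corollary~\ref{cor:bounded}, $|h_i|_w\le e^{5cn\beta(v)}$ on $\Per(f)$. Expanding the determinant gives
\[
  \log|\Delta_n(y)|_w\le\varepsilon(v)N\log N+5cnN\beta(v).
\]
Since $\log N=O(n)$, this proves (1).

For (2), extend scalars to $\C_w$ and drop the index $w$. All constants below are independent of $n$, and $n$ is large.
Fix $\ell\ge1$ with $P\in V^\ell$, and real numbers $\eta,\tau$ with $\sup_\Sigma|P|<\eta<\tau<|P(x)|$.

\smallskip
\emph{Step 1: a polydisc around $x$.}
By the implicit function theorem, two of the functions $u_i-u_i(x)$, say $z_1$ and $z_2$, are analytic coordinates on a
neighbourhood of $x$. The polynomial maps $f^{\pm1}$ are $L$-Lipschitz, for some $L\ge1$, on the bounded set of points at
distance at most $1$ from the orbit of $x$. So if $\|x'-x\|\le L^{-n}$, then $\|f^j(x')-f^j(x)\|\le1$ for $|j|\le n$.
Hence there is a constant $\rho\in|\C_w^\times|$, with $\rho<1$, such that
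\begin{equation}\label{eq:disc}
  |P|\ge\tau\quad\text{and}\quad\max_i|h_i|\le e^{O(n)}
\end{equation}
on the polydisc $\{|z_1|,|z_2|\le\rho^n\}$ of this coordinate neighbourhood.

\smallskip
\emph{Step 2: many functions which are small on $\Sigma$.}
Put $m=\lfloor a^n/(2\ell)\rfloor$ and $s=\lfloor a^n/n^2\rfloor$. Let $U$ be the space of functions $P^mQ(z_1,z_2)$,
where $Q$ is a polynomial of degree less than $s$ in each variable. It has dimension $s^2$. As $\ell m+2s\le a^n$,
Proposition~\ref{prop:polynomials} gives $U\subset W_n$.

Let $h=P^mQ\in U$, and suppose that $h=\sum_ic_ih_i$ with all $|c_i|\le1$. By \eqref{eq:disc},
$|Q|\le\tau^{-m}e^{O(n)}$ on the polydisc. By Cauchy's inequalities, every coefficient of $Q$ has absolute value at most
$\tau^{-m}\rho^{-2ns}e^{O(n)}$. The functions $z_1,z_2$ are bounded on $\Sigma$, and $ns\le a^n/n$. Therefore
\begin{equation}\label{eq:small}
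  \sup_\Sigma|h|\le(\eta/\tau)^me^{O(ns)}\le e^{-\kappa a^n}
\end{equation}
for some constant $\kappa>0$.

\smallskip
\emph{Step 3: row operations.}
Write a basis of $U$ in terms of $h_1,\dots,h_N$. In the resulting $s^2\times N$ matrix, choose a minor of order $s^2$
of largest absolute value, and let $I$ be its set of columns. By Cramer's rule, $U$ has a basis
\[
  h_i'=h_i+\sum_{j\notin I}c_{ij}h_j\quad(i\in I),\qquad|c_{ij}|\le1 .
\]
Replacing $h_i$ by $h_i'$ for $i\in I$ does not change $\Delta_n(y)$. The entries of these $s^2$ rows are now at most
$e^{-\kappa a^n}$ by \eqref{eq:small}, and the other entries are at most $e^{O(n)}$. Expanding the determinant again and
using $N=O(n^2b^{2n})$, we find a constant $\kappa'>0$ with
\[
  \delta_n(w)\le O(1)-\frac{\kappa a^ns^2}{nN}\le O(1)-\frac{\kappa'}{n^{7}}\Big(\frac{a^3}{b^2}\Big)^n .
\]
This tends to $-\infty$ because $a^3>b^2$.
\end{proof}

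\subsection{Proof of Theorem \ref{thm:B}}
Since $\Sigma$ is Zariski dense, the $h_i$ are linearly independent on $\Sigma$. So for each $n$ there is
$y\in\Sigma^N$ with $\Delta=\Delta_n(y)\ne0$. Put $e_n=[K(\Delta):K]$ and
\[
  \alpha_n=\Nm_{K(\Delta)/K}(\Delta),\qquad
  \phi_n(v)=\frac{\log|\Nm_{K/K_0}(\alpha_n)|_v}{e_n\,nN}.
\]
The element $\alpha_n$ is a product of $e_n$ conjugates of $\Delta$ over $K$, with repetitions in the inseparable case.
Each of them has the form $\Delta_n(y')$ with $y'\in\Sigma^N$, because the $h_i$ are defined over $K$ and $\Sigma$ is
invariant. Hence $\log|\alpha_n|_w\le e_nnN\delta_n(w)$ for every $w$.

Next, $\Nm_{K/K_0}(\alpha_n)$ is the product of $\alpha_n$ and of $[K:K_0]-1$ conjugates of $\alpha_n$ over $K_0$. The
absolute value at $w\mid v$ of such a conjugate is $|\alpha_n|_{w'}$ for some $w'\mid v$. So
Lemma~\ref{lem:determinant}(1) gives, for all $w\mid v$,
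\[
  \phi_n(v)\le\delta_n(w)+([K:K_0]-1)\gamma(v)\le[K:K_0]\gamma(v).
\]

The functions $[K:K_0]\gamma-\phi_n$ are nonnegative, and by \eqref{eq:product} they all have the same finite integral.
By Fatou's lemma, their lower limit is finite at almost every $v$. For such a $v$ and any $w\mid v$, the sequence
$\delta_n(w)$ cannot tend to $-\infty$. Lemma~\ref{lem:determinant}(2) now gives the theorem. \qed

\subsection{Proof of Theorem \ref{thm:A}}
By \S\ref{subsec:base} we work over an algebraically closed field $k$. Corollary~\ref{cor:dense} shows that (2)
implies (1).

Assume that $\Sigma=\Per(f)\cap\Per(g)$ is Zariski dense. Pass to iterates so that \S\ref{sec:polynomials} applies to
$f$, and also to $g$ with its own coordinates $u_i'$. Choose a finitely generated field $K\subset k$ satisfying the
hypothesis of Corollary~\ref{cor:bounded} for both maps. All their periodic points lie in $S(\Kb)$, so we may replace $k$
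by $\Kb$. If $K$ is finite, every point of $S(\Kb)$ is periodic for both maps. Assume therefore that $K$ is infinite.

Let $x\in\Per(f)$. If $x$ is singular, it is periodic for $g$, since $g$ permutes the finitely many singular points of
$S$. If $x$ is smooth, apply Theorem~\ref{thm:B} to the $\Aut(\Kb/K)$-invariant set $\Sigma$ and to the functions
$u_i'\circ g^j$. For almost every $v$, all $w\mid v$, and all $i$ and $j$,
\[
  |u_i'(g^j(x))|_w\le\sup_\Sigma|u_i'\circ g^j|_w\le\sup_{\Per(g)}|u_i'|_w\le e^{\beta(v)},
\]
where $\beta$ is the integrable function given by Corollary~\ref{cor:bounded} for $g$. The numbers $u_i'(g^j(x))$ all lie
in the finite extension $K(x)$ of $K_0$. The finiteness assertion of Lemma~\ref{lem:northcott} applies to them, since its
proof only uses the bound at almost every place. So the $g$-orbit of $x$ is finite, and $x\in\Per(g)$.

Thus $\Per(f)\subset\Per(g)$. Exchanging $f$ and $g$ gives equality. \qed

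\end{document}
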